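\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,textwidth=450pt,textheight=673pt]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Es}{\mathscr{E}}
\newcommand{\Ms}{\mathscr{M}}
\newcommand{\Ns}{\mathscr{N}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Us}{\mathscr{U}}
\newcommand{\Vs}{\mathscr{V}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dimv}{\underline{dim}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
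\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\title{Opers and Simpson's closedness conjecture for quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 14D20, 14L30}
\keywords{Quiver varieties, deformed preprojective algebras, opers, Hitchin sections}

\begin{document}

\begin{abstract}
The scaling action on a one-parameter deformation of a Nakajima quiver variety cuts out Lagrangian affine spaces in the general fiber. We prove that these leaves are closed whenever the deformation is taken in the direction of the stability parameter, or in a very general direction. This is the quiver form of a conjecture of C.~Simpson. We then show that, for a graph without loops or multiple edges and for any generic stability parameter, every maximal fixed component in the nilpotent cone is an isolated point. Such a point supplies analogues of the Hitchin section and of the space of opers. As a consequence, every nonempty quiver variety with generic stability has an isolated fixed point for its natural torus.
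\end{abstract}

\maketitle

\section*{Introduction}

Quiver varieties have long served as finite-dimensional models for moduli spaces of Higgs bundles and of flat connections. In both theories one finds a symplectic variety, a scaling action, a compact Lagrangian nilpotent cone and a distinguished deformation. It is natural to ask how much of the finer geometry on the side of curves can be derived from representation theory alone.

For a compact Riemann surface, C.~Simpson \cite{Sim10} showed that every flat connection degenerates under scaling to a fixed Higgs bundle. The connections with a given stable limit form a Lagrangian subvariety, called a leaf, and he conjectured that the leaves are closed. B.~Collier and R.~Wentworth \cite{CW19} related the leaves to conformal limits. The conjecture was established for rank two connections on the four-punctured sphere by F.~Loray, M.-H.~Saito and Simpson \cite{LSS13}, and in rank two on compact surfaces by P.~Dimakis and S.~Schulz \cite{DS24}. One leaf plays a special part in this theory. It is the space of opers, and its counterpart among Higgs bundles is the Hitchin section.

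The same construction makes sense for the quiver varieties of H.~Nakajima \cite{Nak94}. Their fixed loci and Bia{\l}ynicki-Birula decompositions are studied in \cite{Nak94,Moz19,NR26}. S.~Chatzimarkou and Dimakis \cite{CD} constructed conformal limits for them and raised the analogue of Simpson's conjecture. There is also a more basic difficulty. An oper is defined by a complete flag of subbundles, and a quiver with an arbitrary dimension vector offers no evident substitute for this flag. The closest result we know concerns the Fuchsian equations attached to star-shaped quivers, where T.~Oshima \cite{Osh12} constructed scalar operators of prescribed spectral type with the expected number of accessory parameters.

The purpose of this paper is to deal with both questions. We work with a nonempty quiver variety whose stability parameter $\theta$ is generic, and prove the following.
\begin{enumerate}
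\item[$\bullet$] For any quiver, all leaves are closed if the deformation parameter is a nonzero multiple of $\theta$ or is very general (Theorem~\ref{thm:closed}).
\item[$\bullet$] If the underlying graph has no loops or multiple edges, then every complete curve in the nilpotent cone passes through a point lying on two of its irreducible components (Theorem~\ref{thm:curves}).
\item[$\bullet$] For the same graphs, every maximal fixed component is an isolated point. The points flowing to it form a Hitchin section in the undeformed variety and a space of opers in each deformation (Theorem~\ref{thm:oper}).
\item[$\bullet$] For any quiver, the natural torus has an isolated fixed point (Corollary~\ref{cor:torus}).
\end{enumerate}
No restriction is placed on the type of the graph, on the dimension vector or on the chamber of $\theta$. The first statement comes from computing a residue of the Liouville form. The others rest on G.~Lusztig's theorem \cite{Lus91} that nilpotent varieties are equidimensional, and on a dimension count for torsion pairs due to P.~Baumann, J.~Kamnitzer and P.~Tingley \cite{BKT14}. Our contribution is to apply this count along a complete curve while pushing the stability parameter to an extremal ray. The process shrinks the family of modules until it is supported on a single edge.

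The paper is arranged as follows. Section~\ref{sec:context} recalls the picture for curves and explains our terminology. In Section~\ref{sec:leaves} we construct the leaves and prove that they are closed. Section~\ref{sec:opers} treats complete curves in the nilpotent cone and the existence of opers.

\section{Geometric context}\label{sec:context}

This section is motivational, and nothing in it is used in the proofs.

Higgs bundles and flat connections on a curve belong to a single family. Its fiber over $u\in\C$ parametrizes bundles with an operator $\nabla$ satisfying $\nabla(fs)=f\nabla s+u\,s\otimes df$. Rescaling $\nabla$ and $u$ together defines an action of $\C^\times$ whose fixed points lie over $u=0$. Each stable fixed point attracts an affine space of Higgs bundles and an affine space of connections, both of half dimension. The latter is its leaf. The union of the leaves over a component of the fixed locus is called a stratum.

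For the group $\mathrm{SL}_n$, the uniformizing Higgs bundle is an isolated fixed point, so its leaf is an entire stratum. This is the space of opers. The Higgs bundles it attracts form the Hitchin section, which meets the nilpotent cone transversally in one point. Fixed points that attract no other nilpotent Higgs bundle are called very stable by T.~Hausel and N.~Hitchin \cite{HH22}.

In the quiver setting a representation takes the place of the bundle, and the reversed arrows of the double quiver take the place of $\nabla$. Higgs bundles become modules over the preprojective algebra. Connections become modules over the deformed preprojective algebra of W.~Crawley-Boevey and M.~Holland \cite{CH98}. For star-shaped quivers this is more than an analogy, since such modules describe Fuchsian systems with residues in prescribed conjugacy classes \cite{Cr03}. We shall speak of a \emph{Hitchin section} and a \emph{space of opers} when we have a fixed point which is both isolated and very stable. There can be several such points, and for a quiver with a multiple edge there can be none.

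Simpson also asked whether the leaves fit into a regular foliation. We do not address that question here.

\section{Quiver varieties and their Lagrangian leaves}\label{sec:leaves}

We first place a quiver variety in a family over the line. We then describe the leaves in terms of matrices and prove the closedness theorem. All varieties are complex.

\subsection{General setup}\label{setup}
Let $Q$ be a finite quiver with vertex set $I$ and arrow set $Q_1$, and write $h(a)$ and $t(a)$ for the head and tail of an arrow. Fix a nonzero $\alpha\in\N^I$ and put $G=\prod_i\GL(\alpha_i,\C)$. A point of the space $\Rep(\overline Q,\alpha)$ of representations of the double quiver is a pair $v=(x,y)$, with
$$
x_a\colon\C^{\alpha_{t(a)}}\to\C^{\alpha_{h(a)}},\qquad y_a\colon\C^{\alpha_{h(a)}}\to\C^{\alpha_{t(a)}}\qquad(a\in Q_1).
$$
The Liouville form and the moment map are
$$
\eta=\sum_a\tr(y_a\,dx_a),\qquad \mu(x,y)_i=\sum_{h(a)=i}x_ay_a-\sum_{t(a)=i}y_ax_a .
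$$
Framed quiver varieties are covered by this notation, after adjoining a vertex of dimension one as in \cite[\S1]{Cr01}.

Choose $\lambda\in\C^I$ with $\lambda\cdot\alpha=0$ and set
$$
\Vs=\{(v,u)\in\Rep(\overline Q,\alpha)\times\C\mid\mu(v)=u\lambda\}.
$$
These are the representations of the central extension
$\C[u]\overline Q/(\sum_a[a,a^*]-u\sum_i\lambda_ie_i)$
of the preprojective algebra on which $u$ acts by a scalar.

Let $\theta\in\R^I$ satisfy $\theta\cdot\alpha=0$. We abbreviate $\theta\cdot\dimv U$ to $\theta(U)$. A representation of dimension $\alpha$ is $\theta$-semistable if $\theta(U)\geq0$ for all subrepresentations $U$, and $\theta$-stable if the inequality is strict for the proper nonzero ones. These notions depend only on the signs of the numbers $\theta\cdot\beta$ with $0\leq\beta\leq\alpha$, so we may take $\theta$ integral. By A.~King \cite{K94}, they then agree with the notions of geometric invariant theory for the character $\chi(g)=\prod_i\det(g_i)^{\theta_i}$. Put
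$$
\Ms=\Proj\bigoplus_{n\geq0}\C[\Vs]^{G,\chi^n}.
$$
This is projective over the affine quotient $\Vs\git G$. Since $G$ is reductive, forming the quotient commutes with base change in $u$. The fibers of $\Ms$ over $0$ and $1$ are therefore the quiver varieties
$$
M=\mu^{-1}(0)\git_\theta G,\qquad M_\lambda=\mu^{-1}(\lambda)\git_\theta G .
$$
For extended Dynkin quivers this is the construction of \cite[\S2.3]{QB08}, applied to a linear map to the parameter space.

\emph{Throughout the paper we assume that $M$ is nonempty and that $\theta$ is generic}, in the sense that all $\theta$-semistable points of $\mu^{-1}(0)$ are stable.

The \emph{nilpotent cone} $\Ns\subseteq M$ is the fiber of $\Ms\to\Vs\git G$ over the image of the origin. It is projective. The action $(v,u)\mapsto(tv,t^2u)$ contracts $\Vs\git G$ to this point, so every point of $\Ms$ has a limit in $\Ns$. In particular $\Ns\neq\varnothing$. The strictly semistable locus of $\Ms$ is closed, invariant and disjoint from $\Ns$, so it is empty.

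At a stable point the stabilizer in $G$ consists of scalars. It follows that the stable locus $\Vs^{\mathrm s}$ is smooth over $\C$ and is a principal $G/\C^\times$-bundle over $\Ms$. The fibers of $\Ms\to\C$ are smooth of dimension $2p$, where
$$
p=1+\dim\Rep(Q,\alpha)-\dim G,
$$
and $d\eta$ induces a symplectic form on each of them.

The \emph{natural torus} $T=(\C^\times)^{Q_1}\times\C^\times$ acts on $\Vs$ and on $\Ms$ by
$$
(s,t)\cdot(x_a,y_a,u)=(s_ax_a,\;ts_a^{-1}y_a,\;tu).
$$
We fix arbitrary integers $w_a$ and define the \emph{scaling action} by $\sigma(t)=((t^{w_a})_a,t)$. It multiplies both $u$ and $\eta$ by $t$. The \emph{standard} scaling action is the one with all $w_a=0$.

\subsection{The leaves}
We recall the following part of the theorem of A.~Bia{\l}ynicki-Birula \cite{BB73}. Let $\C^\times$ act on a smooth quasiprojective variety and let $B$ be a fixed point. The set of points with limit $B$ as $t\to0$, called the \emph{cell} of $B$, is locally closed. Its tangent space at $B$ is the sum of the positive weight spaces of the ambient tangent space, and it is equivariantly isomorphic to this vector space.

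Let $B\in M$ be fixed by $\sigma$, and let $\Ss_B$ be its cell in $\Ms$. We set
$$
S_B=\Ss_B\cap\{u=0\},\qquad L_B=\Ss_B\cap\{u=1\},
$$
and call $L_B\subseteq M_\lambda$ the \emph{leaf} of $B$. If $Q$ has no oriented cycles and $\sigma$ is standard, then every oriented cycle of $\overline Q$ has positive weight. In that case $\sigma$ contracts $\Vs\git G$ to a point, and $M_\lambda$ is the disjoint union of the leaves.

We shall need to lift fixed points to $\Vs$.

\begin{lem}\label{lem:lift}
Let $b\in\mu^{-1}(0)$ be stable, and suppose that its class in $M$ is fixed by a subtorus $T'\subseteq T$. Then there is a homomorphism $\psi\colon T'\to G$ such that $\psi(s)s\cdot b=b$ for all $s\in T'$.
\end{lem}

\begin{proof}
The stabilizer of $b$ in $G\times T'$ is an extension of $T'$ by the group of scalars. It is therefore a torus, and the extension splits.
\end{proof}

Choose a representative $b$ of $B$ and a cocharacter $\psi$ of $G$ such that $\widetilde\sigma(t)=\psi(t)\sigma(t)$ fixes $b$. Let $R_+\subseteq\Rep(\overline Q,\alpha)$ be the sum of the positive weight spaces of $\widetilde\sigma$, and put
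$$
\widehat L=\{v\in b+R_+\mid\mu(v)=\lambda\}.
$$

\begin{lem}\label{lem:leaf}
The points of $\widehat L$ are stable, and $\widehat L$ maps onto $L_B$. The restriction of $\eta$ to $b+R_+$ is the differential of a regular function. The leaf $L_B$ is Lagrangian and isomorphic to $\C^p$, and so is $S_B$.
\end{lem}

\begin{proof}
The points of $\Vs$ that tend to $(b,0)$ under $\widetilde\sigma$ are those in $(b+R_+)\times\C$. They are stable because $\Vs^{\mathrm s}$ is open and invariant. The map $\Vs^{\mathrm s}\to\Ms$ is smooth and equivariant, so the induced map from the cell of $(b,0)$ to $\Ss_B$ is a submersion at $(b,0)$. Its image is invariant and contains a neighbourhood of $B$, hence is all of $\Ss_B$. Setting $u=1$ gives the first assertion.

The linear coordinates on $b+R_+$ have positive weights, whereas $\eta$ has weight one. Thus $\eta$ restricts to a linear combination, with constant coefficients, of the differentials of the coordinates of weight one. This proves the second assertion. It also shows that $L_B$ and $S_B$ are isotropic.

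The symplectic form pairs the weight $k$ subspace of $T_BM$ perfectly with the weight $1-k$ subspace. Hence the positive weights span a subspace of dimension $p$, and $\Ss_B\cong\C^{p+1}$. On this space $u$ has weight one, so it is linear. It is nonzero because $\Ms\to\C$ is smooth. Its fibers $S_B$ and $L_B$ are therefore affine spaces of dimension $p$.
\end{proof}

\subsection{Closedness of the leaves}
We can now prove our first result.

\begin{thm}\label{thm:closed}
Assume that every $\rho\in\Z^I$ with $\lambda\cdot\rho=0$ also satisfies $\theta\cdot\rho=0$. Then every leaf $L_B$ is closed in $M_\lambda$.
\end{thm}

The hypothesis holds if $\theta$ is the real part of a complex multiple of $\lambda$. This includes the case $\lambda\in\C^\times\theta$, which is the one arising from conformal limits. It also holds if the only integral vectors orthogonal to $\lambda$ are proportional to $\alpha$.

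\begin{proof}
The hypothesis says that $\theta$ lies in a certain rational subspace of $\R^I$. Prescribing the signs of $\theta\cdot\beta$ for $0\leq\beta\leq\alpha$ cuts out a nonempty rational cone in this subspace. So we may again take $\theta$ integral.

Let $m$ lie in the closure of $L_B$. Choose a smooth connected curve $C$, a point $c\in C$ and a morphism $C\to M_\lambda$ taking $c$ to $m$ and $C\setminus\{c\}$ into $L_B$. We may replace $C$ by a finite cover and shrink it around a point over $c$. By Lemma~\ref{lem:leaf}, we can thus arrange that the morphism has lifts
$$
v'\colon C\to\mu^{-1}(\lambda)^{\mathrm s},\qquad v\colon C\setminus\{c\}\to\widehat L,
$$
and that $v=g\cdot v'$ for a morphism $g\colon C\setminus\{c\}\to G$. Substituting $x_a=g_{h(a)}x'_ag_{t(a)}^{-1}$ and $y_a=g_{t(a)}y'_ag_{h(a)}^{-1}$ into $\eta$ gives
$$
v^*\eta={v'}^*\eta+\sum_i\tr\big(\mu(v')_i\,g_i^{-1}dg_i\big)={v'}^*\eta+\sum_i\lambda_i\,d\log\det g_i .
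$$
The form $v^*\eta$ is exact by Lemma~\ref{lem:leaf}, and ${v'}^*\eta$ is regular at $c$. Let $\rho_i$ be the order of $\det g_i$ at $c$. Taking residues, we find $\lambda\cdot\rho=0$, and hence $\theta\cdot\rho=0$. In other words, $\chi(g)$ is regular at $c$ with some value $\kappa\neq0$.

Let $f\in\C[\Vs]^{G,\chi^n}$ with $n\geq0$, and suppose that $f(\widetilde\sigma(t)z)=t^kf(z)$ for all $z$. If $k\neq0$, then $f(b,0)=0$. Every point of $\widehat L\times\{1\}$ tends to $(b,0)$. So $f$ vanishes on this set if $k<0$, and it is constant with value $f(b,0)$ if $k=0$. Now $f(v',1)=\chi(g)^{-n}f(v,1)$. Evaluating at $c$ and writing $z'=(v'(c),1)$, we obtain
$$
f(z')=0\quad\text{if }k<0,\qquad f(z')=\kappa^{-n}f(b,0)\quad\text{if }k=0.
$$
Every element of $\C[\Vs]^{G,\chi^n}$ is a sum of homogeneous ones. Therefore
$$
\lim_{t\to0}f(\widetilde\sigma(t)z')=\kappa^{-n}f(b,0)\qquad\text{for all }n\geq0\text{ and all }f\in\C[\Vs]^{G,\chi^n}.
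$$
By the definition of $\Ms$ as a $\Proj$, this means that $\sigma(t)m$ tends to $B$. So $m\in L_B$.
\end{proof}

\section{Opers}\label{sec:opers}

We call $Q$ \emph{simple} if it has no loops and any two vertices are joined by at most one arrow, regardless of direction. Our aim in this section is to produce Hitchin sections and opers for simple quivers. The main work concerns the way in which the components of the nilpotent cone intersect.

\subsection{Brief account of Lusztig's nilpotent varieties}
Assume that $Q$ has no loops. A representation of $\overline Q$ is nilpotent if all sufficiently long paths act on it by zero. Its composition factors are then the one-dimensional representations attached to the vertices. For $\beta\in\N^I$, let $\Lambda_\beta\subseteq\Rep(\overline Q,\beta)$ be the variety of nilpotent representations with vanishing moment map. We refer to its points as \emph{modules}. Lusztig's theorem \cite[Theorem~12.3]{Lus91} reads as follows.

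\begin{thm}\label{thm:lusztig}
Every irreducible component of $\Lambda_\beta$ has dimension $\dim\Rep(Q,\beta)$.
\end{thm}

The nilpotent cone $\Ns$ is the quotient of the stable locus of $\Lambda_\alpha$. It therefore has pure dimension $p$, and its components correspond to those components of $\Lambda_\alpha$ that contain a stable point. We call a module \emph{solitary} if it lies on exactly one irreducible component of its nilpotent variety.

Let $\vartheta\in\R^I$ be arbitrary and let $X$ be a module. Since
$$
\vartheta(U+U')+\vartheta(U\cap U')=\vartheta(U)+\vartheta(U'),
$$
the submodules on which $\vartheta$ takes its minimum are closed under intersection. Denote the smallest of them by $X^\vartheta$. The submodule $U=X^\vartheta$ has the following property:
\begin{equation}\label{eq:torsion}
\vartheta<0\text{ on all nonzero quotients of }U,\quad\text{and}\quad\vartheta\geq0\text{ on all submodules of }X/U.\tag{$\ast$}
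\end{equation}
Conversely, suppose that $U$ satisfies \eqref{eq:torsion}. For any submodule $W$ we have $\vartheta(W)\geq\vartheta(W\cap U)\geq\vartheta(U)$, and the second inequality is strict unless $U\subseteq W$. Thus \eqref{eq:torsion} characterizes $X^\vartheta$.

The proof of the next lemma is the dimension count behind \cite[Theorem~4.4]{BKT14}. We include it because we need the conclusion at a specified point, and not only at a general one.

\begin{lem}\label{lem:solitary}
Let $X$ be a solitary module and let $Z$ be the component containing it. Then $X^\vartheta$ and $X/X^\vartheta$ are solitary. Moreover, $\dimv Y^\vartheta=\dimv X^\vartheta$ for every solitary module $Y$ in $Z$.
\end{lem}

\begin{proof}
Put $\beta=\dimv X^\vartheta$ and $\gamma=\dimv X/X^\vartheta$. Let $\Omega\subseteq\Lambda_\beta\times\Lambda_\gamma$ be the set of pairs $(X',X'')$ such that $\vartheta<0$ on all nonzero quotients of $X'$ and $\vartheta\geq0$ on all submodules of $X''$. It is open, since the existence of a submodule of given dimension vector is a closed condition. Considering the image of a homomorphism shows that $\Hom(X',X'')=0$ on $\Omega$.

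Let $\Es\subseteq\Lambda_{\beta+\gamma}$ consist of the modules of the form
$$
x_a=\begin{pmatrix}x'_a&\xi_a\\0&x''_a\end{pmatrix},\qquad y_a=\begin{pmatrix}y'_a&\zeta_a\\0&y''_a\end{pmatrix},\qquad (X',X'')\in\Omega .
$$
The only conditions on $(\xi,\zeta)$ are the $\beta\cdot\gamma$ linear equations given by the upper right block of the moment map. The trace pairing of this block with linear maps $\phi_i\colon\C^{\beta_i}\to\C^{\gamma_i}$ equals
$$
\sum_a\tr\big((\phi_{h(a)}x'_a-x''_a\phi_{t(a)})\zeta_a\big)+\sum_a\tr\big((y''_a\phi_{h(a)}-\phi_{t(a)}y'_a)\xi_a\big).
$$
This vanishes for all $(\xi,\zeta)$ exactly when $\phi\in\Hom(X',X'')$. The equations are therefore independent, and $\Es$ is a vector bundle over $\Omega$ of rank
$$
\sum_a(\beta_{t(a)}\gamma_{h(a)}+\gamma_{t(a)}\beta_{h(a)})-\beta\cdot\gamma .
$$
By Theorem~\ref{thm:lusztig}, $\Es$ has pure dimension $\dim\Lambda_{\beta+\gamma}-\beta\cdot\gamma$.

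Let $P$ be the block upper triangular subgroup of $\GL(\beta+\gamma)=\prod_i\GL(\beta_i+\gamma_i,\C)$. It has codimension $\beta\cdot\gamma$. So the source of the natural map
$$
\Phi\colon\GL(\beta+\gamma)\times^P\Es\longrightarrow\Lambda_{\beta+\gamma}
$$
has the same pure dimension as the target, and its components correspond to those of $\Omega$. A point of the source is a module together with a submodule of dimension $\beta$ satisfying \eqref{eq:torsion}. Hence $\Phi$ is injective. It follows that the components of the source map dominantly to pairwise distinct components of the target.

The module $X$ is in the image of $\Phi$ and is solitary. So $(X^\vartheta,X/X^\vartheta)$ lies on just one component of $\Omega$, which is the first assertion. We also see that the image of $\Phi$ contains a dense subset of $Z$. Consequently every module in $Z$ has a submodule of dimension $\dimv X^\vartheta$.

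If $Y\in Z$ is solitary, the last statement applies with $Y$ in place of $X$ as well. Thus $\vartheta$ has the same minimum on the submodules of $X$ and on those of $Y$. The minimality of $X^\vartheta$ and $Y^\vartheta$ now gives $\dimv Y^\vartheta\leq\dimv X^\vartheta\leq\dimv Y^\vartheta$.
\end{proof}

\subsection{Complete curves in the nilpotent cone}
Let $C$ be a smooth connected projective curve. A \emph{family of modules} over $C$ is a representation $\Xs=(\Xs_i)_{i\in I}$ of $\overline Q$ in vector bundles on $C$ whose fibers $\Xs_c$ are modules. For $\vartheta\in\R^I$ we write
$$
\deg_\vartheta\Xs=\sum_i\vartheta_i\deg\Xs_i .
$$
Suppose that $\vartheta$ is integral and that all fibers are $\vartheta$-semistable of dimension $\beta$. Then $\Xs$ defines a morphism from $C$ to the projective variety $\Lambda_\beta\git_\vartheta\GL(\beta)$. A positive power of $\bigotimes_i(\det\Xs_i)^{\vartheta_i}$ is the pullback of an ample line bundle. Hence $\deg_\vartheta\Xs>0$ if and only if this morphism is nonconstant.

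\begin{lem}\label{lem:subfamily}
Let $\Xs$ be a family of solitary modules over $C$ and let $\vartheta\in\R^I$. Then the submodules $\Xs_c^\vartheta$ are the fibers of a subrepresentation $\Us\subseteq\Xs$ consisting of subbundles. Both $\Us$ and $\Xs/\Us$ are families of solitary modules.
\end{lem}

\begin{proof}
The components of the nilpotent variety cut out disjoint closed subsets covering $C$. Since $C$ is connected, all fibers lie on the same component. By Lemma~\ref{lem:solitary}, the vector $\beta=\dimv\Xs_c^\vartheta$ does not depend on $c$.

A submodule of $\Xs_c$ of dimension $\beta$ minimizes $\vartheta$, so it contains $\Xs^\vartheta_c$ and is equal to it. Thus the reduced relative Grassmannian of submodules of dimension $\beta$ is projective and bijective over $C$. As $C$ is a smooth complex curve, this morphism is an isomorphism. The tautological subbundles give $\Us$, and Lemma~\ref{lem:solitary} gives the last assertion.
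\end{proof}

We come to the main step.

\begin{thm}\label{thm:curves}
Assume that $Q$ is simple. Then every complete curve in $\Ns$ contains a point lying on at least two irreducible components of $\Ns$.
\end{thm}

\begin{proof}
Suppose that some irreducible complete curve in $\Ns$ contains no such point, and let $C$ be its normalization. The Brauer group of $C$ vanishes, so the principal $G/\C^\times$-bundle induced on $C$ lifts to a $G$-bundle. We obtain a family of modules over $C$. Taking $\vartheta=\theta$, we see that there exist pairs $(\Xs,\vartheta)$ with the following properties:
\begin{enumerate}
\item[(i)] $\Xs$ is a family of solitary modules over $C$, of some dimension vector $\beta$;
\item[(ii)] $\vartheta\in\R^I$ satisfies $\vartheta\cdot\beta=0$, and every fiber of $\Xs$ is $\vartheta$-semistable;
\item[(iii)] $\deg_\vartheta\Xs>0$.
\end{enumerate}
Choose such a pair with $\sum_i\beta_i$ as small as possible. Let $J$ be the support of $\beta$. Only the coordinates of $\vartheta$ in $J$ matter, so we regard $\vartheta$ as a point of the hyperplane $\beta^\perp\subseteq\R^J$.

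Let $\Sigma\subseteq\beta^\perp$ be the set of parameters satisfying (ii) for this family. It is a closed rational polyhedral cone. If a parameter and its negative both belong to $\Sigma$, then it vanishes on every submodule of a fiber. It therefore vanishes on every composition factor, and so it is zero. Thus $\Sigma$ contains no line and is generated by its extremal rays. The degree is linear in the parameter. We may therefore assume that $\vartheta$ is an integral vector spanning an extremal ray of $\Sigma$.

Suppose first that $|J|\geq3$. Then $\dim\beta^\perp\geq2$, so $\vartheta$ is not an interior point of $\Sigma$ in $\beta^\perp$. Pick $\vartheta'\in\beta^\perp\setminus\Sigma$ so close to $\vartheta$ that
$$
\vartheta\cdot\gamma>0\ \Longrightarrow\ \vartheta'\cdot\gamma>0\qquad\text{for all integral }0\leq\gamma\leq\beta .
$$
Apply Lemma~\ref{lem:subfamily} with $\vartheta'$, and let $\gamma$ be the dimension vector of the resulting $\Us\subseteq\Xs$. Some fiber is not $\vartheta'$-semistable, so $\vartheta'\cdot\gamma<0$. In particular $\gamma\neq0,\beta$. The choice of $\vartheta'$ gives $\vartheta\cdot\gamma\leq0$, and then (ii) gives $\vartheta\cdot\gamma=0$. The fibers of $\Us$ and $\Xs/\Us$ are accordingly $\vartheta$-semistable, and they are solitary. Since
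$$
\deg_\vartheta\Us+\deg_\vartheta(\Xs/\Us)=\deg_\vartheta\Xs>0,
$$
one of these two families satisfies (i)--(iii). This contradicts minimality.

Hence $|J|\leq2$. As $Q$ is simple, the full subquiver on $J$ has at most one arrow. Its modules are direct sums of one-dimensional modules and, if there is an arrow, of the two indecomposable modules of dimension $(1,1)$. So $\Lambda_\beta$ has finitely many orbits, and the morphism from $C$ to $\Lambda_\beta\git_\vartheta\GL(\beta)$ is constant. This contradicts (iii).
\end{proof}

\subsection{Application to the scaling action}
Let $F$ be a connected component of the fixed locus $\Ns^\sigma$. We say that $F$ is \emph{maximal} if $S_B\cap\Ns=\{B\}$ for all $B\in F$.

Maximal components always exist. Indeed, semi-invariants embed $\Ns$ equivariantly in the projective space of a representation of $\C^\times$. Each fixed point is then a line of some weight. For a point that is not fixed, the limit at $0$ has strictly smaller weight than the limit at $\infty$. So any component of largest weight is maximal.

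\begin{prop}\label{prop:max}
Assume that $Q$ has no loops, and let $F$ be maximal. Then each $B\in F$ lies on a unique irreducible component $Z$ of $\Ns$. This component is smooth at $B$, and $T_BZ$ is the sum of the weight spaces of $T_BM$ of weight at most $0$. Near $B$, it contains the fixed locus $M^\sigma$.
\end{prop}

\begin{proof}
Choose an invariant affine open neighbourhood $O$ of $B$ in $M$. Let $O^-\subseteq O$ be the closed subscheme defined by all functions $f$ satisfying $f(\sigma(t)z)=t^kf(z)$ for some $k>0$. It contains the fixed points of $O$. Its tangent space at $B$ is the sum of the weight spaces of weight at most $0$, which has dimension $p$.

Let $Z$ be a component of $\Ns$ through $B$. We claim that $Z\cap O\subseteq O^-$. Write $A=\bigoplus_kA_k$ for the coordinate ring of $Z\cap O$, which is a graded domain, and suppose that $A_k\neq0$ for some $k>0$. Then
$$
\Proj\bigoplus_{k\geq0}A_k\longrightarrow\Spec A_0
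$$
is projective and dominant, hence surjective. Its source is the quotient of the set of points at which some function of positive weight is nonzero. So there is such a point $z\in Z\cap O$ with the same image in $\Spec A_0$ as $B$. The unique closed orbit over this image is $\{B\}$, and $z\neq B$. Thus $B$ is the limit of $\sigma(t)z$ at $0$ or at $\infty$. A function of positive weight that is nonzero at $z$ is unbounded as $t\to\infty$, so the limit is at $0$. This contradicts the maximality of $F$ and proves the claim.

Now $\dim Z=p=\dim T_BO^-$. Hence $O^-$ is smooth at $B$ and coincides with $Z$ near $B$. All the assertions follow.
\end{proof}

It remains to put the two results together.

\begin{thm}\label{thm:oper}
Assume that $Q$ is simple. Then every maximal component of $\Ns^\sigma$ is a single point $B$, and this point has the following properties.
\begin{enumerate}
\item[(a)] $B$ is an isolated fixed point of $\sigma$ in $M$.
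\item[(b)] $S_B$ is a closed Lagrangian subvariety of $M$, isomorphic to $\C^p$, on which all weights of $\sigma$ are at least $2$. It is finite over $\mu^{-1}(0)\git G$. It meets $\Ns$ only at $B$, which is a smooth point of the reduced nilpotent cone, and the intersection is transverse.
\item[(c)] For every $\lambda$ with $\lambda\cdot\alpha=0$, the leaf $L_B$ is a closed Lagrangian subvariety of $M_\lambda$, isomorphic to $\C^p$.
\end{enumerate}
In particular, $M$ has a Hitchin section and each $M_\lambda$ has a space of opers.
\end{thm}

\begin{proof}
A maximal component $F$ is projective and connected. By Proposition~\ref{prop:max} and Theorem~\ref{thm:curves} it contains no curve, so it is a point $B$. Near $B$ the fixed locus of $M$ lies in $\Ns$, again by Proposition~\ref{prop:max}. This proves (a).

The fixed locus is smooth, so the weight $0$ does not occur in $T_BM$. By the symplectic pairing, neither does the weight $1$. This gives the statement about weights. The smoothness and transversality in (b) follow from Proposition~\ref{prop:max}.

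Choose $\sigma$-homogeneous generators of $\C[\Vs]^G$ that vanish at the origin. Their common zero set on $\Ss_B$ is $\Ss_B\cap\Ns=\{B\}$. The ring $\C[\Ss_B]$ is a positively graded polynomial ring, so the graded Nakayama lemma shows that it is a finite module over $\C[\Vs]^G$. Thus $\Ss_B$ is finite over $\Vs\git G$. Since $\Ms$ is separated, $\Ss_B$ is closed in $\Ms$. The rest of (b) and (c) follows from Lemma~\ref{lem:leaf} on setting $u=0$ and $u=1$.
\end{proof}

\begin{exam}
Let $Q$ have one sink and $n\geq4$ sources, each joined to the sink by one arrow, and let $\alpha=(2;1,\dots,1)$. Take $\theta=(\frac12\sum_jr_j;-r_1,\dots,-r_n)$ with generic $r_j>0$. Call a subset $K\subseteq\{1,\dots,n\}$ short if $\sum_{j\in K}r_j<\sum_{j\notin K}r_j$, and assume that all singletons are short. Then $M$ is a hyperpolygon space. By H.~Konno \cite{Kon02}, the fixed locus of the standard action consists of the polygon space and one projective space $\PP^{|K|-2}$ for each short $K$ with $|K|\geq2$. Theorem~\ref{thm:oper} says that only short pairs can give maximal components. For $n=4$ the variety $M$ is the minimal resolution of the $D_4$ singularity. There are three maximal points, one on each outer exceptional curve.

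The hypothesis on $Q$ cannot be dropped. For two parallel arrows and $\alpha=(1,1)$ one has $M=T^*\PP^1$, and the fixed locus of the standard action is the zero section.
\end{exam}

For arbitrary quivers, the larger torus $T$ compensates for loops and multiple edges. The passage to a covering quiver used below is the usual one; compare \cite{Wei13,Moz19}.

\begin{cor}\label{cor:torus}
For any finite quiver $Q$, the natural torus $T$ has an isolated fixed point in $M$.
\end{cor}

\begin{proof}
Let $T'=(\C^\times)^{Q_1}\times\{1\}$, and denote by $\varepsilon_a$ the standard basis vectors of its character lattice $\Z^{Q_1}$. Let $\widetilde Q$ be the quiver with vertex set $I\times\Z^{Q_1}$ and with arrows
$$
(t(a),\nu)\longrightarrow(h(a),\nu+\varepsilon_a)\qquad(a\in Q_1,\ \nu\in\Z^{Q_1}).
$$
This quiver is simple. Let $\widetilde\theta$ be the pullback of $\theta$ to it.

The projective variety $\Ns$ contains a point fixed by $T'$. By Lemma~\ref{lem:lift}, the corresponding representation has a $\Z^{Q_1}$-grading in which $x_a$ has degree $\varepsilon_a$ and $y_a$ has degree $-\varepsilon_a$. It is thus a $\widetilde\theta$-stable module over the preprojective algebra of a finite full subquiver of $\widetilde Q$. Let $\widetilde\alpha$ be its dimension vector.

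Let $X$ be any $\widetilde\theta$-semistable representation of dimension $\widetilde\alpha$ of this preprojective algebra, and forget its grading. Rescaling the arrows does not change the set of subrepresentations. So the smallest subrepresentation minimizing $\theta$ is preserved by the torus defining the grading, and is graded. It follows that $X$ is $\theta$-semistable. It is then $\theta$-stable, and so also $\widetilde\theta$-stable. Hence $\widetilde\theta$ is generic for $\widetilde\alpha$, and the associated quiver variety $\widetilde M$ is nonempty.

By Theorem~\ref{thm:oper}, the standard action on $\widetilde M$ has an isolated fixed point $\widetilde B$. Forgetting the grading gives a point $B\in M$ fixed by $T$. The space $T_BM$ is the middle cohomology of the complex
$$
\operatorname{Lie}G\longrightarrow\Rep(\overline Q,\alpha)\xrightarrow{\ d\mu\ }\operatorname{Lie}G .
$$
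The part of degree $0\in\Z^{Q_1}$ is the corresponding complex for $\widetilde B$. Therefore $(T_BM)^{T'}=T_{\widetilde B}\widetilde M$, and $(T_BM)^T=0$. So $B$ is an isolated fixed point of $T$.
\end{proof}

\end{document}
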